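\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Kn}{$\mathrm{K3}^{[n]}$}
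\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}

\title[Lagrangian planes and the cup product]{Lagrangian planes in varieties of K3 type via the cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker proved that the class $R$ of a line in a Lagrangian $\P^n$ in a variety of \Kn\ type has square $-\frac{n+3}{2}$, and that $2R$ is integral. His proof goes through wall-crossing for Bridgeland stability conditions. We obtain the theorem, for all $n$ and with no primitivity hypothesis, from three relations in the cohomology ring of the Hilbert scheme, each found by multiplying at most two transpositions. We also prove the lattice-theoretic refinement of the theorem, and its converse for primitive extremal classes, without Bridgeland stability.
\end{abstract}

\maketitle

\section*{Statement of Results}

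Let $X$ be a K3 surface and $X^{[n]}$ its Hilbert scheme of $n$ points. A compact K\"ahler manifold $M$ is \emph{of \Kn\ type} if it is a deformation of $X^{[n]}$; we call it a variety when it is projective. The Beauville--Bogomolov form \cite{Bea} embeds $H^2(M,\Z)$ in $H_2(M,\Z)$ and extends to a rational form $(\cdot,\cdot)$ on the latter. We assume $n\geq2$ throughout, the case of surfaces being classical. There is then an orthogonal decomposition
\[H^2(X^{[n]},\Z)=H^2(X,\Z)\oplus\Z\delta,\qquad(\delta,\delta)=2-2n,\]
in which $2\delta$ is the class of the exceptional divisor of the Hilbert--Chow morphism.

A smooth rational curve on $X$ has square $-2$. Hassett and Tschinkel \cite{HT10} predicted the corresponding number for a line in a Lagrangian plane $\P^n\subset M$, and Bakker confirmed their prediction. The purpose of this note is to give a short proof of his theorem.

\begin{theorem}[Theorem 2 of \cite{Bak}]\label{main}
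If $R\in H_2(M,\Z)$ is the class of a line in a Lagrangian plane in a manifold $M$ of \Kn\ type, then
\[(R,R)=-\frac{n+3}{2}\qquad\text{and}\qquad 2R\in H^2(M,\Z).\]
\end{theorem}

The reason is topological. Let $f:\P^n\to X^{[n]}$ be any continuous map, and write the image of the class of a line as $R=r-\frac m2\delta$ with $r\in H^2(X,\Z)$ and $m\in\Q$. If $r\neq0$, we show that for some integer $\bar p$
\[f^*c_2(X^{[n]})=(n+1)(8\bar p-m^2)\,x^2,\qquad (R,R)=\frac{n+3}{2}\,(8\bar p-m^2),\]
where $x$ is the hyperplane class. On a Lagrangian plane $c_2$ restricts to $-(n+1)x^2$. Hence $m^2=8\bar p+1$, which gives both assertions.

Bakker also gives a finer form of the theorem, in terms of Markman's extension of $H^2(M,\Z)$ to a Hodge structure $\widetilde\Lambda(M)$ on the Mukai lattice. Let $\bv$ generate $H^2(M,\Z)^\perp\subset\widetilde\Lambda(M)$, and call a class \emph{spherical} if its square is $-2$.

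\begin{theorem}[Theorem 22 of \cite{Bak}]\label{fine}
In the situation of Theorem \ref{main}, $\bs=R+\frac{\bv}{2}$ is an integral algebraic spherical class with $(\bs,\bv)=\frac{\bv^2}{2}$. The saturation $\cH$ of $\Z\bs+\Z\bv$ is of $\P$ type: it contains no spherical class $\ba$ with $|(\ba,\bv)|<\frac{\bv^2}{2}$.
\end{theorem}

\begin{corollary}[Corollary 5 of \cite{Bak}]\label{orbit}
Any two primitive classes of lines in Lagrangian planes in manifolds of \Kn\ type are related by parallel transport.
\end{corollary}

The classification is completed by a converse.

\begin{theorem}[Theorem 3 of \cite{Bak}]\label{converse}
Let $M$ be a variety of \Kn\ type, and let $R\in H_2(M,\Z)$ be the primitive generator of an extremal ray of its Mori cone. If $(R,R)=-\frac{n+3}{2}$ and $2R\in H^2(M,\Z)$, then $M$ contains a Lagrangian plane whose lines have class $R$.
\end{theorem}

Theorem \ref{main} is due to Hassett--Tschinkel \cite{HT09} for $n=2$, to Harvey--Hassett--Tschinkel \cite{HHT} for $n=3$, and to Bakker--Jorza \cite{BJ} for $n=4$. The last two papers are the closest to ours, and the idea of restricting Chern classes to the plane and computing in the Lehn--Sorger ring is theirs. They solve for the class $[\P^n]$, which leads to a separate Diophantine problem in each dimension. To our knowledge the only earlier proof for all $n$ is that of \cite{Bak}. It deforms the pair $(M,\P^n)$ to a Bridgeland moduli space on which the plane is extremal, realizes the contraction by a wall \cite{BM,BHT}, and analyzes Jordan--H\"older strata.

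The new step here is to multiply by powers of an isotropic class, which yields relations uniform in $n$. We never compute $[\P^n]$, and for Theorem \ref{main} we neither deform nor contract the plane. Apart from Riemann--Roch and classical Hodge theory, the only input is the Lehn--Sorger description of the cup product. The three complementary statements use more, chiefly the Torelli theorem and Markman's work on monodromy and exceptional divisors. These results are stated where they are needed.

\subsection*{Outline}
Section \ref{ring} recalls the cohomology ring of $X^{[n]}$, and Section \ref{planes} collects some facts about Lagrangian planes. The main computation is in Section \ref{hilb}. In Section \ref{general} we deduce Theorem \ref{main}, and then Theorem \ref{fine} and Corollary \ref{orbit}. Section \ref{extremal} treats the converse.

\section{The Lehn--Sorger description of the cohomology ring}\label{ring}

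\subsection{}
Let $X$ be a projective K3 surface, $A=H^*(X,\C)$, and $o\in A$ the class of a point. For $\gamma\in A$, write $\gamma_i\in A^{\otimes n}=H^*(X^n,\C)$ for its pullback from the $i$th factor. If $\epsilon^1,\dots,\epsilon^{22}$ is an orthonormal basis of $H^2(X,\C)$, the diagonals of $X^n$ have classes
\[\Delta_{ij}=o_i+o_j+\sum_a\epsilon^a_i\epsilon^a_j.\]
Let $Z\subset X\times X^{[n]}$ be the universal subscheme, $q$ the projection to $X^{[n]}$, and $\O^{[n]}=q_*\O_Z$.

\subsection{}\label{rules}
Lehn and Sorger \cite[\S2]{LS} define a graded associative algebra
\[A\{S_n\}=\bigoplus_{w\in S_n}A^{\otimes\{\text{orbits of }w\}}\cdot w.\]
It is spanned by permutations with a label from $A$ on each orbit, fixed points included. We write simply $w$ when all labels are $1$. The transpositions $\tau_{ij}$ have degree $2$, and the summand of the identity is the ring $A^{\otimes n}$. We need only the following rules.
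\begin{enumerate}
\item[(i)] $\gamma_i$ is central, and multiplies the label of the orbit containing $i$ by $\gamma$.
\item[(ii)] Two distinct transpositions multiply as they do in $S_n$.
\item[(iii)] $\tau_{ij}^2=-\Delta_{ij}$.
\end{enumerate}
The sign in (iii) comes from the trace $-\int_X$ used in \cite{LS}.

\begin{theorem}[Theorem 3.2 and \S4 of \cite{LS}]\label{LS}
The graded ring $H^*(X^{[n]},\C)$ is isomorphic to the subring of $A\{S_n\}$ invariant under conjugation by $S_n$. Symmetric tensors in $A^{\otimes n}$ correspond to their Hilbert--Chow pullbacks, and $c(\O^{[n]})=\sum_w\sgn(w)\,w$.
\end{theorem}

In particular $\gamma\in H^2(X)\subset H^2(X^{[n]})$ corresponds to $\sum_i\gamma_i$, and $\delta=-c_1(\O^{[n]})=\sum_{i<j}\tau_{ij}$.

\subsection{}
We will work with five classes in $H^4(X^{[n]},\C)$. Let $t$ be the sum of all $3$-cycles, let $d$ be the sum of all double transpositions, and put
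\[p=\sum_io_i,\qquad D=\sum_{i<j}\Delta_{ij},\qquad\kappa=\sum_a\Big(\sum_i\epsilon^a_i\Big)^2.\]
The class $p=q_*([Z]\cdot o)$ is integral.

\begin{lemma}\label{four}
We have
\[\delta^2=3t+2d-D,\qquad\kappa=2D+(24-2n)p,\qquad c_2(X^{[n]})=24p+3D-t.\]
\end{lemma}

\begin{proof}
A $3$-cycle is a product of two transpositions in three ways, and a double transposition in two ways. This gives the first formula. Expanding the squares gives $\kappa=22p+2(D-(n-1)p)$, which is the second.

The sheaves $\mathcal{E}xt^k_q(I_Z,I_Z)$ for $k=0,1,2$ are $\O$, the tangent bundle $T$, and $\O$. Since $I_Z=\O-\O_Z$ in $K$-theory and $\chi(\O_X)=2$, Serre duality gives
\[T=\O^{[n]}+(\O^{[n]})^\vee-q_!(\O_Z^\vee\cdot\O_Z).\]
Both $\ch(\O_Z)$ and $\ch(\O_Z^\vee)$ begin with $[Z]$, so by Grothendieck--Riemann--Roch
\[c_2(T)=-\ch_2(T)=q_*\big([Z]^2\big)-2\ch_2(\O^{[n]}).\]
Give the factor $X$ the index $0$. Then $[Z]=\sum_i\Delta_{0i}$, so $q_*([Z]^2)=24p+2D$. By Theorem \ref{LS}, $2\ch_2(\O^{[n]})=\delta^2-2(t+d)=t-D$.
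\end{proof}

\section{Lagrangian planes}\label{planes}

Let $M$ be of \Kn\ type. By a \emph{Lagrangian plane} we mean a submanifold $\P\subset M$ isomorphic to $\P^n$. The symplectic form necessarily vanishes on $\P$, and identifies its normal bundle with $\Omega_\P$. If $x$ is the hyperplane class, then $c(T_M|_\P)=(1+x)^{n+1}(1-x)^{n+1}$, and so
\begin{equation}\label{c2}
c_2(M)|_\P=-(n+1)x^2.
\end{equation}
The class $R$ of a line is nonzero, as $M$ is K\"ahler. Theorem \ref{main} uses nothing else about $\P$, and the rest of this section serves only for its complements.

\begin{example}\label{model}
If $C\subset X$ is a smooth rational curve, then $C^{[n]}\subset X^{[n]}$ is a Lagrangian plane. A line is obtained by fixing $n-1$ points and moving the last one, so the component of $R$ in $H^2(X,\Z)$ is $[C]$. In particular $R$ is primitive.
\end{example}

By a theorem of Voisin \cite{Voi} (see also \cite{Ran}), $\P$ extends over every small deformation of $M$ on which $R$ remains a Hodge class. We will also use the following standard observation.

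\begin{lemma}\label{curves}
If $M$ is projective, then every rational curve through a very general point of $\P$ is contained in $\P$.
\end{lemma}

\begin{proof}
The maps $\P^1\to M$ which send $0$ into $\P$ but do not factor through $\P$ are parametrized by countably many smooth irreducible varieties $V$. Suppose that one of them dominates $\P$. The closure of the image of $V\times\P^1\to M$ is then irreducible and strictly contains $\P$, so its dimension exceeds $n$. The pullback of the symplectic form to $V\times\P^1$ comes from $V$ and vanishes on $V\times\{0\}$, hence is zero. Thus the image is isotropic, which is impossible.
\end{proof}

\section{Hilbert schemes}\label{hilb}

Fix $\beta\in H^2(X,\C)$ with $\beta^2=0$, and put
\[b=\sum_i\beta_i\in H^2(X^{[n]},\C),\qquad g=\sum_{i<j}\beta_i\tau_{ij}\in H^4(X^{[n]},\C).\]
Write $b^{(k)}=b^k/k!$ for $k\geq0$, and $b^{(k)}=0$ for $k<0$.

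\begin{lemma}\label{relations}
The following relations hold in $H^{2n}(X^{[n]},\C)$:
\begin{align}
2g\,b^{(n-2)}&=\delta\,b^{(n-1)},\label{r1}\\
d\,b^{(n-2)}&=2g^2\,b^{(n-4)},\label{r2}\\
\big(t+d-(n-2)p\big)\,b^{(n-2)}&=\delta g\,b^{(n-3)}.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Let $w_\beta$ denote the permutation $w$ with every orbit labelled $\beta$. Rule \ref{rules}(i) and $\beta^2=0$ have the following consequence. If $k$ orbits of $w$, of lengths $l_1,\dots,l_k$, are labelled $1$ and all the others are labelled $\beta$, then multiplication by $b^{(k)}$ produces $l_1\cdots l_k\,w_\beta$.

Let $E_2$, $E_3$ and $E_{22}$ be the sums of the $w_\beta$ over all transpositions, $3$-cycles and double transpositions respectively. Then
\[\delta\,b^{(n-1)}=2E_2,\qquad g\,b^{(n-2)}=E_2,\qquad t\,b^{(n-2)}=3E_3,\qquad d\,b^{(n-2)}=4E_{22}.\]
This proves \eqref{r1}. In $g^2$ only pairs of disjoint transpositions survive, because $\beta^2=0$. Hence $g^2b^{(n-4)}=2E_{22}$, which proves \eqref{r2}.

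Now expand $\delta g$. Pairs of equal transpositions contribute
\[-\sum_{i<j}\beta_i\Delta_{ij}=-\sum_{i\neq j}\beta_io_j=-bp.\]
Pairs sharing one index give each $3$-cycle three times, with $\beta$ on its long orbit. Disjoint pairs give each double transposition twice, with $\beta$ on one of its two long orbits. Therefore
\[\delta g\,b^{(n-3)}=-(n-2)p\,b^{(n-2)}+3E_3+4E_{22},\]
which is \eqref{r3}.
\end{proof}

These relations lie in degree $2n$, where $\P^n$ still has cohomology. After pulling back to $\P^n$ we can therefore cancel the powers of $b$.

\begin{proposition}\label{key}
Let $f:\P^n\to X^{[n]}$ be a continuous map. Write the image of the class of a line as $R=r-\frac m2\delta$, with $r\in H^2(X,\Z)$ and $m\in\Q$, and define $\bar p\in\Z$ by $f^*p=\bar p\,x^2$. If $r\neq0$, then
\[f^*c_2(X^{[n]})=(n+1)(8\bar p-m^2)\,x^2\qquad\text{and}\qquad(R,R)=\frac{n+3}{2}\,(8\bar p-m^2).\]
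\end{proposition}

\begin{proof}
For a class $\alpha$ of degree $2k\leq2n$, define $\bar\alpha\in\C$ by $f^*\alpha=\bar\alpha\,x^k$. In degree two $\bar\alpha=(\alpha,R)$, so $\bar\delta=(n-1)m$ and $\bar\kappa=(r,r)$. Isotropic vectors span $H^2(X,\C)$, so we can choose $\beta$ with $\bar b=(\beta,r)=1$.

Pull back the relations of Lemma \ref{relations} and multiply by $(n-2)!$. For every $n\geq2$ they become
\[2\bar g=m,\qquad\bar d=2(n-2)(n-3)\bar g^2,\qquad\bar t+\bar d-(n-2)\bar p=(n-1)(n-2)m\bar g.\]
Thus
\[\bar d=\tfrac12(n-2)(n-3)m^2,\qquad\bar t=(n-2)(\bar p+m^2).\]
The three formulas of Lemma \ref{four} now give
\begin{align*}
\bar D&=3\bar t+2\bar d-(n-1)^2m^2=3(n-2)\bar p-m^2,\\
\bar c_2&=24\bar p+3\bar D-\bar t=(n+1)(8\bar p-m^2),\\
(R,R)&=2\bar D+(24-2n)\bar p-\tfrac{n-1}{2}m^2=\tfrac{n+3}{2}(8\bar p-m^2).\qedhere
\end{align*}
\end{proof}

\section{Manifolds of K3 type}\label{general}

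\begin{proof}[Proof of Theorem \ref{main}]
A deformation from $M$ to $X^{[n]}$ gives a diffeomorphism $M\to X^{[n]}$ respecting the Chern classes and the form $(\cdot,\cdot)$. We may assume that it sends $R$ outside $\Q\delta$, because this line is not monodromy invariant. Indeed, by the local Torelli theorem \cite{Bea}, $X^{[n]}$ is a fiber of a smooth projective family, over a smooth connected algebraic base, whose very general fiber has Picard number one. If the monodromy preserved $\pm\delta$, the theorem of the fixed part \cite[\S4.1]{Del} would make $\delta$ a Hodge class, independent of the polarization, on every fiber.

Apply Proposition \ref{key} to $\P\subset M\to X^{[n]}$. By \eqref{c2} we have $8\bar p-m^2=-1$, so $(R,R)=-\frac{n+3}{2}$. Since $m$ is rational and $m^2=8\bar p+1$, it is an odd integer, and $2R=2r-m\delta$ lies in $H^2(M,\Z)$.
\end{proof}

\begin{remark}
For a plane in $X^{[n]}$, the integer $\bar p$ is the degree of the codimension two cycle of subschemes in $\P$ passing through a general point of $X$. In Example \ref{model} we have $(\bar p,m)=(0,1)$. For the plane in $X^{[2]}$ formed by the fibers of a double cover $X\to\P^2$, we have $(\bar p,m)=(1,3)$.
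\end{remark}

We turn to the complements. Markman's embedding $H^2(M,\Z)=\bv^\perp\subset\widetilde\Lambda(M)$ is compatible with parallel transport \cite[Corollary 9.5]{Mar11}. For $X^{[n]}$ it is the usual embedding in the Mukai lattice of $X$, with $\bv=(1,0,1-n)$ and $\delta=\pm(1,0,n-1)$.

We will also use two results on divisors \cite[Theorem 1.11 and Corollary 3.6]{Mar13}. First, let $e\in H^2(M,\Z)$ be a Hodge class of square $-2$ which is positive on a K\"ahler class. Then a positive multiple of $e$ is represented by a prime divisor on all small deformations of $(M,e)$ outside a proper analytic subset. Second, on a projective $M$, a prime divisor $E$ of negative square is swept out by cycles of class $-2[E]/(E,E)$ with rational components.

\begin{proof}[Proof of Theorem \ref{fine}]
Since $m$ is odd, $\bs=r+\frac12(\bv-m\delta)$ is integral. It is algebraic because $R$ and $\bv$ are, and
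\[\bs^2=-\tfrac{n+3}{2}+\tfrac{n-1}{2}=-2,\qquad(\bs,\bv)=\tfrac{\bv^2}{2}.\]
The same holds for $\bs'=\bv-\bs$.

Suppose that a spherical class $e\in\cH$ is orthogonal to $\bv$. Choosing its sign suitably, $R=ce$ with $c=\frac12\sqrt{n+3}>1$. Projective manifolds are dense among the deformations of $(M,e)$, and $\P$ deforms along. So we may assume that $M$ has an ample class $h$ and a prime divisor $E$ of class $je$, with $j\geq1$. By specializing the cycles of class $e/j$, we find through every point of $E$ a rational curve of degree at most $(h,e)<(h,R)$. No such curve lies in $\P$. But $\P\subset E$ because $(E,R)<0$, and this contradicts Lemma \ref{curves}.

The rest is lattice theory. The positive lines in $\cH\otimes\R$ form a hyperbolic space of dimension one, which we identify with $\R$, placing $\bv$ at $0$. A spherical class $\ba$ determines a point $\ba^\perp$, whose distance from $0$ is $\sinh^{-1}\big(|(\ba,\bv)|/\sqrt{2\bv^2}\big)$. These points form a discrete set, stable under reflection in each of its members, and hence an arithmetic progression. It contains the opposite points $\bs^\perp$ and $\bs'^\perp$, but not $0$. So $0$ is the midpoint of two consecutive terms $\ba^\perp$ and $\ba'^\perp$, and we may take $(\ba,\bv)=(\ba',\bv)>0$. Then $\bv=k(\ba+\ba')$ for some $k>0$.

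Up to sign, every spherical class is obtained from $\ba$ or $\ba'$ by reflections in these two classes, so it lies in $\Z\ba+\Z\ba'$. Hence so does $\bv=\bs+\bs'$. Thus $k$ is an integer, and $k=1$ as $\bv$ is primitive. The least absolute value of $(\cdot,\bv)$ on spherical classes is therefore $(\ba,\bv)=\frac{\bv^2}{2}$.
\end{proof}

Since $m$ is odd, $R$ has order exactly $2$ in $H_2(M,\Z)/H^2(M,\Z)$. As in \cite{Bak}, Corollary \ref{orbit} then follows from a well-known lemma.

\begin{lemma}\label{eichler}
Let $M$ and $M'$ be of \Kn\ type. Suppose that $R\in H_2(M,\Z)$ and $R'\in H_2(M',\Z)$ are primitive, have the same square, and have the same order $k\leq2$ modulo $H^2$. Then some parallel transport takes $R$ to $R'$.
\end{lemma}

\begin{proof}
We may assume $M=M'$. The discriminant group is cyclic, so $R$ and $R'$ have the same image in it. By Eichler's criterion \cite[Proposition 3.3]{GHS}, the primitive vectors $kR$ and $kR'$ of $H^2(M,\Z)$ are related by an orientation-preserving isometry acting trivially on the discriminant group. Every such isometry is a monodromy operator \cite[Lemma 9.2]{Mar11}.
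\end{proof}

\section{Extremal classes}\label{extremal}

Let $M$ and $R$ be as in Theorem \ref{converse}. As in \cite{Bak}, we transport a plane to $M$ from a model, and must show that it does not degenerate. Our model is Example \ref{model}.

Reflecting an ample class in $R^\perp$ gives a rational class in the positive cone which is negative on $R$. Such a class is big \cite{Huy}, so some effective divisor $G$ is negative on $R$. The contraction theorem for the pair $(M,\varepsilon G)$ provides a birational contraction $\pi:M\to\overline M$ of the ray of $R$.

Let $\cM\to B$ be the universal deformation of $M$ over the germ on which $R$ remains Hodge. The next lemma is a form of the local triviality established in \cite{BL,AV21}. We include a proof by Moser's method, which is applied to contractions in a similar way in \cite[\S3.6]{SV}.

\begin{lemma}\label{product}
Let $F$ be a fiber of $\pi$. After shrinking $B$, some open neighborhood $\cN$ of $F$ in $\cM$ is isomorphic over $B$ to $(\cN\cap M)\times B$.
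\end{lemma}

\begin{proof}
By Grauert--Riemenschneider vanishing, $R^i\pi_*\O_M=0$ for $i>0$. It follows that $\pi$ extends to a proper morphism $\Pi$ from $\cM$ to a deformation of $\overline M$ over $B$, and that the kernel of $H_2(M,\C)\to H_2(\overline M,\C)$ is spanned by contracted curves \cite[11.4 and 12.1.3]{KM}. Nakayama's lemma, applied one parameter at a time, gives $R^1\Pi_*\O_\cM=0$ along $\overline M$.

We now work on the germ of $\cM$ along $F$, where $H^1(\O)=0$. Let $\sigma$ be a relative symplectic form on $\cM/B$. The image of $H_2(F,\C)$ in $H_2(M,\C)$ lies in $\C R$, on which the periods of $\sigma$ vanish. So the class of $\sigma$ in $H^2(F,\C)\otimes\O_{B,0}$ is zero. By the relative Poincar\'e lemma and $H^1(\O)=0$, the form $\sigma$ is the differential of a relative holomorphic $1$-form. Again because $H^1(\O)=0$, this lifts to an absolute $1$-form $\eta$.

The form $d\eta$ is nondegenerate on the relative tangent bundle, whose $d\eta$-orthogonal is therefore a holomorphic complement. Lift the coordinate vector fields of $B$ to this complement. As $F$ is compact, composing their flows gives the trivialization.
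\end{proof}

Fix a marking of $M$, and let $\fM$ be its component in the moduli space of marked manifolds. We use the Torelli theorem in the following form \cite{Huy,Ver,Mar11,AV15}. The period map on $\fM$ is a surjective local isomorphism. Taking K\"ahler cones identifies each fiber with the set of chambers cut out of the positive cone by the orthogonals of certain integral $(1,1)$-classes.

Let $\fM_R\subset\fM$ be the locus where $R$ is Hodge and positive on some K\"ahler class. Since $(R,R)<0$, it maps by a local isomorphism onto the connected manifold of periods orthogonal to $R$. This map is injective over the dense set of periods of Picard number one. Hence $\fM_R$ is connected.

Over a small ball $W\subset\fM_R$, cycles of a fixed homology class in the fibers of the universal family have locally bounded volume. By Bishop's compactness theorem, each of the countably many irreducible components of the relative cycle space is proper over $W$, and so has analytic image. Baire's theorem gives:
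\begin{itemize}
\item[$(*)$] if a collection of cycles has a member over each point of a nonempty open subset of $W$, then some component containing one of them maps onto $W$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{converse}]
We first show that $R\notin H^2(M,\Z)$, using a nonprojective K3 surface as in \cite{AV19}. By Lemma \ref{product}, a curve contracted by $\pi$, of class $kR$ say, persists over a neighborhood of $M$ in $\fM_R$. By $(*)$ and connectedness, $kR$ is effective at every point of $\fM_R$. Suppose that $R\in H^2(M,\Z)$, and take a K3 surface $Y$ with $\Pic(Y)=\Z\lambda$ and $\lambda^2=(R,R)<-2$. Choose the sign of $\lambda$ so that it is positive on a K\"ahler class of $Y^{[n]}$. By Lemma \ref{eichler}, the pair $(Y^{[n]},\lambda)$ occurs in $\fM_R$. But $Y$ has no curves, so every curve on $Y^{[n]}$ is contracted by the Hilbert--Chow morphism and has class in $\Q\delta$. Thus $k\lambda$ is not effective, a contradiction.

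Let $U\subset\fM_R$ be the set of points where there is a Lagrangian plane with line class $R$. It is open by Voisin's theorem. Since $R$ has order $2$ modulo $H^2(M,\Z)$, it is nonempty by Example \ref{model} and Lemma \ref{eichler}. If a ball $W$ meets $U$, then by $(*)$ some component of the cycle space containing such a plane maps onto $W$. The smooth reduced members of this component form a connected dense open subset. They are K\"ahler deformations of $\P^n$ on which the class of a line has positive degree, so they are Fano of index $n+1$, and hence are projective spaces \cite{KO}. Thus $U\cap W$ is dense in $W$. By connectedness, $U$ is dense in $\fM_R$.

We can therefore choose planes $\P_i$ with line class $R$ in fibers of $\cM\to B$ tending to $M$, and points $y_i\in\P_i$ tending to some $y\in M$. Let $F$ be the fiber of $\pi$ through $y$, and let $\cN$ be as in Lemma \ref{product}. We claim that $\P_i\subset\cN$ for large $i$. Otherwise, along a subsequence, there are points $z_i\in\P_i$ tending to some $z\in M\smallsetminus\cN$. The lines joining $y_i$ to $z_i$ subconverge to a connected effective cycle of class $R$ through $y$ and $z$. As $R$ is extremal, $\pi$ contracts this cycle, so $z\in F$, which is absurd.

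The projection $\cN\to\cN\cap M$ now embeds $\P_i$ in $M$ as a Lagrangian plane with line class $R$.
\end{proof}

For generalized Kummer type, Nanni \cite{Nan} has proved the analogous formula $(R,R)=-\frac{n+1}{2}$ using Bridgeland stability.

\begin{question}
Does Proposition \ref{key} have a counterpart for generalized Kummer varieties which recovers this formula?
\end{question}

\end{document}
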